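\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathptmx}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\opnorm}[1]{\mathopen{|\mkern-1.5mu|\mkern-1.5mu|}#1\mathclose{|\mkern-1.5mu|\mkern-1.5mu|}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gp}{\mathrm{GP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the limit of the $\ell_p$-Gaussian-Grothendieck problem:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
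\maketitle

\begin{abstract}
For a matrix $(g_{ij})_{1\le i,j\le n}$ of independent standard Gaussian entries, Chen and Sen found the asymptotics of
\[
\max\Bigl\{\sum_{i,j=1}^n g_{ij}x_ix_j:\ \sum_{i=1}^n|x_i|^p=1\Bigr\}.
\]
Their main theorem is a Parisi-type formula for $2<p<\infty$. We deduce it by elementary estimates from Panchenko's positive-temperature formula for spins with finitely many values. The spins are rounded to a grid that grows much faster than the inverse temperature. This removes the need for stochastic control, for regularity of the Parisi PDE, for minimizers, and for a separate proof that the limit exists. For $1<p<2$, we recover the limit and the stability of the near optimizers, with better error terms, from a single Gaussian comparison.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction and main results}

For $1\le p\le\infty$, the $\ell_p$-Grothendieck problem asks for the largest value of a quadratic form on the unit $\ell_p$-ball; see \cite{KN12} for its role in optimization. Its Gaussian version is
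\begin{equation}\label{problem}
\max_{x\in\R^n:\|x\|_p=1}\la G_nx,x\ra,
\end{equation}
where $G_n=(g_{ij})_{i,j\le n}$ has i.i.d.\ standard Gaussian entries. At $p=2$ this is an eigenvalue problem. At $p=\infty$ it is essentially the ground state problem of the Sherrington-Kirkpatrick model, which is solved by the Parisi formula \cite{Tal06,AC17}.

Chen and Sen \cite{CS} determined the limit for all other $p$. It is an explicit constant when $p<2$. Their main theorem concerns $2<p<\infty$, where the limit is given by a Parisi-type formula for a model with unbounded spins. Their proof starts from Panchenko's formula for bounded spins at positive temperature \cite{Pan05}. It sends the temperature to zero and then removes the bound on the spins, using estimates on the minimizers and the stochastic control representation of the Parisi PDE \cite{AC15}.

Dominguez \cite{Dom22} extended the formula to vector spins, and the scalar case of that work is the simplest earlier proof known to us. It avoids truncation by starting from an extension of the positive-temperature formula to unbounded spins. It then combines an analysis of the terminal conditions with the stochastic control representation. Both proofs first establish the existence of the limit by the Guerra-Toninelli interpolation. Later work treats universality \cite{SS24} and the bilinear problem \cite{CS26}.

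We give a short proof of the main theorem, Theorem~\ref{thm:parisi} below. Its only input from spin glass theory is the theorem of \cite{Pan05} on which \cite{CS} also rests, and we need it only for finite sets of spins. We also give a short proof of the results for $1<p<2$. No result of \cite{CS} or \cite{Dom22} is used. We do not revisit the case $p=1$ or the continuity of the limit in $p$.

\medskip
\noindent{\bf General Notation.} We keep the notation of \cite{CS}, whose theorems are cited by their numbers in the arXiv version. Thus $1/p+1/p^*=1$, $\opnorm{x}_p=n^{-1/p}\|x\|_p$, and $\xi_p$ is the $L^p$-norm of a standard Gaussian variable. The matrix $\bar G_n=(G_n+G_n^T)/\sqrt2$ has entries $\bar g_{ij}$, and $\|G_n\|_2$ is the spectral norm. The standard basis is $e_1,\dots,e_n$, and $g$ is a standard Gaussian vector in $\R^n$. Positive constants $c,C$ may change from line to line.

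\subsection{Main result: $1<p<2$}

Let $v_i$ be the $\ell_p$-unit vector with $\la\bar G_ne_i,v_i\ra=\|\bar G_ne_i\|_{p^*}$, and let $\mathcal O$ be the set of near optimizers found in \cite{CS}:
\[
v_i(j)=\sgn(\bar g_{ij})\Bigl(\frac{|\bar g_{ij}|}{\|\bar G_ne_i\|_{p^*}}\Bigr)^{p^*-1},
\qquad
\mathcal O=\Bigl\{\pm\frac{e_i+v_i}{\|e_i+v_i\|_p}:1\le i\le n\Bigr\}.
\]
Write $\dist(x,\mathcal O)=\min_{y\in\mathcal O}\|x-y\|_p$.

\begin{theorem}\label{thm:small}
Let $1<p<2$ and $d>0$. There are $c,C>0$ such that, with probability at least $1-Cn^{-d}$,
\begin{equation}\label{lower}
\min_{x\in\mathcal O}\la G_nx,x\ra\ge 2^{\frac12-\frac2p}\xi_{p^*}n^{1/p^*}-C\sqrt{\log n},
\end{equation}
and every $x$ with $\|x\|_p=1$ satisfies
\begin{equation}\label{upper}
\la G_nx,x\ra\le 2^{\frac12-\frac2p}\bigl(1-c\dist(x,\mathcal O)^{2p}\bigr)\xi_{p^*}n^{1/p^*}+Cn^{2/(p^*)^2}\sqrt{\log n}.
\end{equation}
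Consequently, $n^{-1/p^*}\max_{\|x\|_p=1}\la G_nx,x\ra\to2^{1/2-2/p}\xi_{p^*}$ almost surely.
\end{theorem}

\begin{remark}
This implies \cite[Theorems 1.2 and 1.4]{CS}. There the stability exponent is $6$, which exceeds $2p$. The power of $n$ in the error term of the upper bound is $p/(2p^*)$, which exceeds $2/(p^*)^2$.
\end{remark}

\subsection{Main result: $2<p<\infty$}

For $t,u>0$, set $h_{n,t}(x)=n^{-3/2}\la G_nx,x\ra-t\opnorm{x}_p^p$ and
\[
L_{n,p,u}(t)=\max_{\opnorm{x}_2^2=u}h_{n,t}(x),\qquad
L_{n,p}(t)=\max_{x\in\R^n}h_{n,t}(x),\qquad
\gp_{n,p}=\max_{\opnorm{x}_p=1}\frac{\la G_nx,x\ra}{n^{3/2}}.
\]
The maximum in \eqref{problem} equals $n^{3/2-2/p}\gp_{n,p}$.

Let $\mathcal N_u^d$ be the set of finitely supported nonnegative measures $\gamma$ on $[0,u]$, and write $\gamma(s)=\gamma([0,s])$. Then $\gamma(s)=m_l$ on $[q_l,q_{l+1})$ for some
\[
0=q_0<\dots<q_{k+1}=u,\qquad 0\le m_0\le\dots\le m_k\le\gamma(u)<\infty.
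\]
Take independent $z_l\sim N(0,2(q_{l+1}-q_l))$ for $0\le l\le k$, so that $Z=z_0+\dots+z_k\sim N(0,2u)$. Call $\varphi:\R\to[0,\infty)$ \emph{admissible} if it is continuous and $\varphi(x)=O(1+|x|^a)$ for some $a<2$. For such $\varphi$, define
\begin{equation}\label{recursion}
X_{k+1}=\varphi(Z),\qquad X_l=\frac1{m_l}\log\e_l\,e^{m_lX_{l+1}},\qquad T_\gamma\varphi=X_0.
\end{equation}
Here $\e_l$ integrates $z_l$, and $X_l=\e_lX_{l+1}$ if $m_l=0$. These quantities are finite by Jensen's inequality, because $\varphi(Z)$ has all exponential moments. The map $T_\gamma$ is monotone and commutes with the addition of constants.

The Parisi functional on $\R\times\mathcal N_u^d$ is
\begin{equation}\label{functional}
\mathcal P_{t,u}(\lambda,\gamma)=T_\gamma f_\lambda-\lambda u-\int_0^us\gamma(s)\,ds,
\qquad
f_\lambda(x)=\sup_{r\in\R}\bigl(rx+\lambda r^2-t|r|^p\bigr).
\end{equation}
The function $f_\lambda$ is admissible with $a=p^*$. The recursion \eqref{recursion} is the Hopf-Cole formula for the value $\Psi(0,0)$ of the solution to
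\[
\partial_s\Psi=-\bigl(\partial_{xx}\Psi+\gamma(s)(\partial_x\Psi)^2\bigr),\qquad\Psi(u,\cdot)=\varphi.
\]
So \eqref{functional} is exactly the functional of \cite{CS}.

\begin{theorem}[Parisi-type formula]\label{thm:parisi}
Let $2<p<\infty$. Almost surely, for all $t,u>0$,
\begin{align}
L_{p,u}(t):=\lim_{n\to\infty}L_{n,p,u}(t)&=\lim_{n\to\infty}\e L_{n,p,u}(t)=\inf_{\lambda\in\R,\,\gamma\in\mathcal N_u^d}\mathcal P_{t,u}(\lambda,\gamma),\label{parisi1}\\
L_p(t):=\lim_{n\to\infty}L_{n,p}(t)&=\sup_{u>0}\ \inf_{\lambda\in\R,\,\gamma\in\mathcal N_u^d}\mathcal P_{t,u}(\lambda,\gamma).\label{parisi2}
\end{align}
\end{theorem}

The passage to the original problem is then a matter of scaling.

\begin{theorem}\label{thm:gp}
Let $2<p<\infty$. Almost surely, for all $t>0$,
\begin{equation}\label{gp}
\lim_{n\to\infty}\gp_{n,p}=\frac p2\Bigl(\frac p2-1\Bigr)^{2/p-1}t^{2/p}L_p(t)^{1-2/p}.
\end{equation}
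Moreover, with probability at least $1-Ce^{-n/C}$, every maximizer $x_*$ of \eqref{problem} satisfies
\begin{equation}\label{deloc}
\|x_*\|_\infty\le Cn^{\frac1{2p-2}-\frac1p}.
\end{equation}
\end{theorem}

These two statements contain \cite[Theorems 1.5, 1.6 and 1.9]{CS}. The delocalization bound there has the smaller number $3p/2-1$ in place of $2p-2$.

\section{Overview of the paper}

\subsection{Proof sketch for $1<p<2$}

As in \cite{CS}, we split a vector into its large and small coordinates. Before splitting, however, we replace $\la G_nx,x\ra$ by $\sqrt2\|x\|_2\la g,x\ra$ using the Sudakov-Fernique inequality. To leading order, the factor $\|x\|_2$ depends only on the large coordinates and the factor $\la g,x\ra$ only on the small ones. H\"older's inequality then gives the sharp constant, with no net argument. The same bound forces a near optimizer to have essentially one large coordinate, and the uniform convexity of $\ell_p$ locates the others.

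On the Euclidean sphere, this comparison is the classical way to bound the top eigenvalue of the GOE \cite{DS01}. Its bilinear analogue was shown to be asymptotically sharp on $\ell_p$-balls in \cite[Corollary 1.4]{CS26}.

\subsection{Proof sketch for $p>2$}

Restricting the spins to $[-M,M]$ changes the maximum very little, since an optimizer has a bounded $p$-th moment. The difficulty lies in the variational formula, where the truncation error has to be controlled under an infimum over $(\lambda,\gamma)$. If the inverse temperature $\beta$ is sent to infinity first, as in \cite{CS}, one needs bounds on $(\lambda,\gamma)$ that are uniform in $\beta$ and $M$.

We let $M$ and $\beta$ grow together, with $M$ much larger than $\beta$. The spins take values in the grid of mesh $1/M$ in $[-M,M]$, and $\beta=(\log M)^2$. This choice serves two purposes.
\begin{itemize}
\item Since $\log M\ll\beta$, sums over the grid can be replaced by maxima, both in the free energy and in the Parisi functional.
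\item At inverse temperature $\beta$ the bound $\gamma\le\beta$ is automatic, and $\lambda\le\beta^2$ follows by testing one spin value. These crude bounds suffice, because $M$ exceeds every power of $\beta$.
\end{itemize}
Lemma~\ref{lem:compare} then bounds the truncation error by a Gaussian tail integral.

Finite sets of spins were treated at zero temperature by Jagannath and Sen \cite{JS21}. Chen and Panchenko \cite{CP18} used them to approximate a fixed compact set of spins, and we borrow that idea. Reductions to bounded coordinates at finite $n$ appear in \cite{SS24,CS26}. What we add is the coupling of the grid to the temperature, together with Lemma~\ref{lem:compare}.

\subsection{Organization}

Section~\ref{sec:gauss} lists the standard Gaussian facts that we use. Sections~\ref{sec:small}, \ref{sec:parisi} and \ref{sec:gp} prove the three theorems in order. The proof of the main theorem in Section~\ref{sec:parisi} does not depend on Section~\ref{sec:small}. Section~\ref{sec:open} records two questions.

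\section{Gaussian bounds}\label{sec:gauss}

If $F$ is $K$-Lipschitz for the Euclidean norm, then \cite[Theorem 5.6]{BLM13}
\begin{equation}\label{conc}
\p\bigl(|F(g)-\e F(g)|\ge s\bigr)\le2e^{-s^2/(2K^2)},\qquad s>0.
\end{equation}
As a function of the entries of $G_n$, the form $\la G_nx,x\ra$ is $\|x\|_2^2$-Lipschitz. If the functions $F_j$ are all $K$-Lipschitz, then so are $\sup_jF_j$ and $b^{-1}\log\sum_je^{bF_j}$ for $b>0$.

The spectral norm satisfies \cite[Theorem II.13]{DS01}
\begin{equation}\label{norm}
\p(\Omega_n)\ge1-e^{-n/2},\qquad\text{where }\Omega_n=\{\|G_n\|_2\le3\sqrt n\}.
\end{equation}
In particular, almost surely $\Omega_n$ occurs for all large $n$.

Finally, we use the Sudakov-Fernique inequality in Vitale's form \cite{Vit00}. If two Gaussian processes on a countable set satisfy $\e X_x=\e Y_x$ and $\e(X_x-X_y)^2\le\e(Y_x-Y_y)^2$ for all $x,y$, then $\e\sup_xX_x\le\e\sup_xY_x$.

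\section{Proof of Theorem \ref{thm:small}}\label{sec:small}

Put $N=\xi_{p^*}n^{1/p^*}$. In this section constants depend on $p$ and $d$, and ``with high probability'' means with probability at least $1-Cn^{-d}$. We may therefore assume that $n$ is large. We shall use the identity
\begin{equation}\label{expand}
\la G_n(x+y),x+y\ra=\la G_nx,x\ra+\sqrt2\la\bar G_nx,y\ra+\la G_ny,y\ra.
\end{equation}

\subsection{Preliminary bounds}

The variable $\|g\|_{p^*}$ is $1$-Lipschitz in $g$, and its $L^{p^*}$-norm is exactly $N$. By \eqref{conc}, it differs from its mean by at most $C$ in $L^{p^*}$. Hence its mean is within $C$ of $N$, and $\e\bigl|\|g\|_{p^*}-N\bigr|\le C$. The column $\bar G_ne_i$ is distributed as $g$ with one coordinate multiplied by $\sqrt2$. So \eqref{conc} and a union bound give, with high probability,
\begin{equation}\label{columns}
\max_i|g_{ii}|+\max_i\bigl|\|\bar G_ne_i\|_{p^*}-N\bigr|\le C\sqrt{\log n}.
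\end{equation}

Let $\eps=n^{-2/(pp^*)}$ and write $x=x^\dagger+x^o$, where $x_i^\dagger=x_i1(|x_i|>\eps)$.

\begin{proposition}\label{prop:sf}
With high probability, every $x$ with $\|x\|_p\le1$ satisfies
\[
\la G_nx,x\ra\le\sqrt2N\|x^\dagger\|_2\|x^o\|_p+Cn^{2/(p^*)^2}\sqrt{\log n}.
\]
\end{proposition}

\begin{proof}
Let $b(x)=\sqrt2N\|x^\dagger\|_2\|x^o\|_p$. On the unit $\ell_p$-ball, consider
\[
X_x=\la G_nx,x\ra-b(x),\qquad Y_x=\sqrt2\|x\|_2\la g,x\ra-b(x).
\]
Both suprema can be taken over one countable set, since the graph of $b$ is separable. The means agree, and
\[
\e(Y_x-Y_y)^2-\e(X_x-X_y)^2=\bigl(\|x\|_2^2-\|y\|_2^2\bigr)^2+2\bigl(\|x\|_2\|y\|_2-\la x,y\ra\bigr)^2\ge0.
\]
Thus $\e\sup X\le\e\sup Y$. On the ball we have $\|x^o\|_2\le\eps^{1-p/2}$ and $\|x^\dagger\|_1\le\eps^{1-p}$, so
\[
\|x\|_2\le\min\bigl(1,\|x^\dagger\|_2+\eps^{1-p/2}\bigr),\qquad
\la g,x\ra\le N\|x^o\|_p+\bigl|\|g\|_{p^*}-N\bigr|+\eps^{1-p}\|g\|_\infty.
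\]
Multiplying these bounds gives
\[
Y_x/\sqrt2\le N\eps^{1-p/2}+\bigl|\|g\|_{p^*}-N\bigr|+\eps^{1-p}\|g\|_\infty.
\]
Now $n^{1/p^*}\eps^{1-p/2}=\eps^{1-p}=n^{2/(p^*)^2}$ and $\e\|g\|_\infty\le C\sqrt{\log n}$. Hence $\e\sup X\le Cn^{2/(p^*)^2}\sqrt{\log n}$. As $\sup X$ is $1$-Lipschitz in $G_n$, \eqref{conc} finishes the proof.
\end{proof}

\subsection{Proof of \eqref{lower}: the lower bound}

Fix $i$ and write $v_i=\tau e_i+w$ with $w_i=0$. By \eqref{expand},
\[
\la G_n(e_i+v_i),e_i+v_i\ra=\sqrt2\|\bar G_ne_i\|_{p^*}+(1+\tau^2)g_{ii}+\sqrt2\tau\la\bar G_ne_i,w\ra+\la G_nw,w\ra.
\]
Since $p^*-1>1$, we have $|\tau|\le|\bar g_{ii}|/\|\bar G_ne_i\|_{p^*}$, and so $|\tau\la\bar G_ne_i,w\ra|\le|\bar g_{ii}|$. Given the $i$-th row and column of $G_n$, the last term is a centered Gaussian variable of variance $\|w\|_2^4\le1$. By \eqref{columns} and a union bound, with high probability the right-hand side is $\sqrt2N+O(\sqrt{\log n})$ for every $i$. On the same event,
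\[
\|e_i+v_i\|_p^p=|1+\tau|^p+1-|\tau|^p=2+O\bigl(\sqrt{\log n}/N\bigr).
\]
Dividing by $\|e_i+v_i\|_p^2$ proves \eqref{lower}.

\subsection{Proof of \eqref{upper}: the upper bound and stability}

Set $Q(x)=\la G_nx,x\ra/(\sqrt2N)$, $\kappa=2^{-2/p}$ and $\eta=C_0n^{2/(p^*)^2}\sqrt{\log n}/N$. For a large constant $C_0$, Proposition~\ref{prop:sf} and \eqref{columns} show that with high probability
\begin{equation}\label{good}
Q(x)\le\|x^\dagger\|_2\|x^o\|_p+\eta,\qquad |g_{ii}|\le\eta N,\qquad\|\bar G_ne_i\|_{p^*}\le(1+\eta)N
\end{equation}
for all $\|x\|_p\le1$ and all $i$. The rest of the argument is deterministic. Note that
\begin{equation}\label{amgm}
ab=\bigl(\tfrac14-(a^p-\tfrac12)^2\bigr)^{1/p}\le\kappa\qquad\text{if }a,b\ge0\text{ and }a^p+b^p=1.
\end{equation}

Fix $x$ with $\|x\|_p=1$ and let $D=\kappa+2\eta-Q(x)$. Since $\|x^\dagger\|_2\le\|x^\dagger\|_p$, the last two displays give $D\ge\eta$. To obtain \eqref{upper}, it suffices to show that
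\begin{equation}\label{goal}
\dist(x,\mathcal O)\le CD^{1/(2p)}.
\end{equation}
The left-hand side is at most $2$, so we may assume that $D$ is below a small constant. Then $x^\dagger\ne0$ by \eqref{good}. After changing the sign of $x$ if necessary, choose $i$ with $x_i=m:=\|x\|_\infty$, and put $w=x-me_i$.

We first show that $w$ carries little energy. With $a=\|x^\dagger\|_p$, we have $\|x^\dagger\|_2\le a(m/a)^{1-p/2}$. Hence \eqref{good} and \eqref{amgm} give
\[
\kappa-D\le\kappa(m/a)^{1-p/2}.
\]
It follows that $\|w^\dagger\|_p^p=a^p-m^p\le CD$. Applying \eqref{good} to $w$ yields $Q(w)\le CD^{1/p}$.

Now expand $Q(me_i+w)$ by \eqref{expand}. The two diagonal terms contribute at most $CD^{1/p}$. Thus $w\ne0$, and with $y=\bar G_ne_i/\|\bar G_ne_i\|_{p^*}$ and $\hat w=w/\|w\|_p$, the last bound in \eqref{good} gives
\[
m\|w\|_p\cdot\la y,\hat w\ra\ge\kappa-CD^{1/p}.
\]
Here $m\|w\|_p\le\kappa$ and $\la y,\hat w\ra\le1$, so both factors are nearly maximal. Using \eqref{amgm}, we get
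\[
|m-2^{-1/p}|+\bigl|\|w\|_p-2^{-1/p}\bigr|\le CD^{1/(2p)},\qquad
\Bigl\|\frac{\hat w+v_i}2\Bigr\|_p\ge\Bigl\la y,\frac{\hat w+v_i}2\Bigr\ra\ge1-CD^{1/p}.
\]
The uniform convexity of $\ell_p$ for $1<p\le2$ \cite{BCL94} states that
\[
\Bigl\|\frac{v+v'}2\Bigr\|_p^2+(p-1)\Bigl\|\frac{v-v'}2\Bigr\|_p^2\le1\qquad\text{if }\|v\|_p=\|v'\|_p=1.
\]
Therefore $\|\hat w-v_i\|_p\le CD^{1/(2p)}$, and $x$ lies within $CD^{1/(2p)}$ of $2^{-1/p}(e_i+v_i)$. Normalizing the latter vector at most doubles its distance from the unit vector $x$. This proves \eqref{goal}.

Since $2/(p^*)^2<1/p^*$, the almost sure limit follows from \eqref{lower} and \eqref{upper} with $d=2$ and the Borel-Cantelli lemma.\qed

\section{Proof of Theorem \ref{thm:parisi}}\label{sec:parisi}

Fix $p>2$ and $t,u>0$. Constants now depend only on $p,t,u$. Fix a positive integer $r_0$ with $r_0^2\ge2u+1$. For a large integer $M\ge r_0$, set
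\[
S=\{j/M:\ j\in\mathbb Z,\ |j|\le M^2\},\qquad\beta=(\log M)^2,\qquad\rho_M=\beta^{-1}\log|S|.
\]
Then $0,r_0\in S$, and $\rho_M\to0$ as $M\to\infty$. Let $\pi:\R\to S$ be rounding toward zero: among the points of $S$ between $0$ and $r$, $\pi(r)$ is the one closest to $r$.

\subsection{The free energy on the grid}

Given a sequence $\eps_n>0$, define
\[
F_{n,M}=\frac1{\beta n}\log\sum_{x\in\Sigma_n}e^{\beta nh_{n,t}(x)},\qquad
\Sigma_n=\bigl\{x\in S^n:\ \bigl|\opnorm{x}_2^2-u\bigr|\le\eps_n\bigr\},
\]
and
\[
\mathcal P^M(\lambda,\gamma)=T_\gamma f_\lambda^M-\lambda u-\int_0^us\gamma(s)\,ds,\qquad
f_\lambda^M(x)=\frac1\beta\log\sum_{r\in S}e^{\beta(rx+\lambda r^2-t|r|^p)}.
\]
The function $f_\lambda^M$ is Lipschitz and nonnegative, hence admissible.

\begin{theorem}[Panchenko {\cite[Theorem 1]{Pan05}}]\label{thm:pan}
Fix $M$. If $\eps_n\to0$ slowly enough, then
\[
\lim_{n\to\infty}\e F_{n,M}=P_M:=\inf\bigl\{\mathcal P^M(\lambda,\gamma):\ \lambda\in\R,\ \gamma\in\mathcal N_u^d,\ \gamma(u)\le\beta\bigr\}.
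\]
\end{theorem}

To match the notation of \cite{Pan05}, take $\xi(q)=\beta^2q^2$ and the prior on $S$ proportional to $e^{-\beta t|r|^p}$, and divide the formula there by $\beta$. Our $m_l$ and $\lambda$ are $\beta$ times the parameters there. The conventions $m_0=0$ and $m_k=1$ of \cite{Pan05} impose no restriction, since the $q_l$ may coincide there. For each $M$, we fix such a sequence with $n\eps_n\to\infty$.

We shall compare $P_M$ with $\inf\mathcal P_{t,u}$, and then $F_{n,M}$ with $L_{n,p,u}(t)$.

\subsection{Rounding in the Parisi functional}

The next lemma compares two terminal conditions, uniformly over $\gamma\le\beta$. An induction that uses the ordering of the $m_l$ in a similar way appears in \cite[Section 3]{Pan05}.

\begin{lemma}\label{lem:compare}
If $\varphi,\psi$ are admissible and $\gamma(u)\le\beta$, then
\[
T_\gamma\psi\le T_\gamma\varphi+\beta^{-1}\e\bigl[e^{\beta\psi(Z)};\ \psi(Z)>\varphi(Z)\bigr].
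\]
\end{lemma}

\begin{proof}
Replacing $\psi$ by $\max(\varphi,\psi)$, we may assume that $\varphi\le\psi$. Let $0\le X_l\le Y_l$ be the sequences \eqref{recursion} for $\varphi$ and $\psi$, and put $m_{k+1}=\beta$. The recursion gives, also when $m_l=0$,
\[
\int_{X_l}^{Y_l}e^{m_ls}\,ds=\e_l\int_{X_{l+1}}^{Y_{l+1}}e^{m_ls}\,ds\le\e_l\int_{X_{l+1}}^{Y_{l+1}}e^{m_{l+1}s}\,ds.
\]
Chaining these inequalities, we find
\[
Y_0-X_0\le\int_{X_0}^{Y_0}e^{m_0s}\,ds\le\e\int_{\varphi(Z)}^{\psi(Z)}e^{\beta s}\,ds,
\]
which implies the claim.
\end{proof}

\begin{proposition}\label{prop:functional}
As $M\to\infty$, $P_M$ converges to $P:=\inf\mathcal P_{t,u}\in[-\infty,\infty)$.
\end{proposition}

\begin{proof}
Since $f_\lambda^M\le f_\lambda+\rho_M$, we have $\mathcal P^M\le\mathcal P_{t,u}+\rho_M$. Any fixed $\gamma$ satisfies $\gamma(u)\le\beta$ for large $M$. Hence $\limsup P_M\le P$.

For the reverse inequality, let $\gamma(u)\le\beta$. The estimates below hold once $M$ exceeds a threshold that depends only on $p,t,u$.

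\smallskip
\noindent{\bf Case $\lambda>\beta^2$.} One of the two spins $\pm r_0$ shows that $f_\lambda^M(x)\ge\lambda r_0^2-tr_0^p$ for each $x$. As $r_0^2-u\ge1$,
\begin{equation}\label{case1}
\mathcal P^M(\lambda,\gamma)\ge\beta^2-tr_0^p-\beta u^2/2.
\end{equation}
The right-hand side tends to $+\infty$ with $M$.

\smallskip
\noindent{\bf Case $\lambda\le\beta^2$.} Suppose first that $|x|\le\sqrt M$. For $|r|>\sqrt M$,
\[
rx+\lambda r^2-t|r|^p\le r^2\bigl(1+\beta^2-tM^{p/2-1}\bigr)<0.
\]
So the supremum defining $f_\lambda(x)$ is attained at some $|r|\le\sqrt M$. Replacing this $r$ by $\pi(r)$ lowers $rx$ by at most $1/\sqrt M$, lowers $\lambda r^2$ by at most $2\beta^2/\sqrt M$, and does not lower $-t|r|^p$. Therefore
\[
f_\lambda(x)\le f_\lambda^M(x)+\delta_M\quad\text{for }|x|\le\sqrt M,\qquad\text{where }\delta_M=\frac{1+2\beta^2}{\sqrt M}.
\]
Suppose next that $|x|>\sqrt M$. Split $t|r|^p$ into two halves and apply Young's inequality to each. Since $p^*<2$, this gives
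\[
\beta f_\lambda(x)\le C\beta\bigl(|x|^{p^*}+\beta^{2p/(p-2)}\bigr)\le C\beta\Bigl(M^{p^*/2-1}+\frac{\beta^{2p/(p-2)}}M\Bigr)x^2\le\frac{x^2}{8u}.
\]
Lemma~\ref{lem:compare} with $\psi=f_\lambda$ and $\varphi=f_\lambda^M+\delta_M$ now yields
\begin{equation}\label{case2}
\mathcal P^M(\lambda,\gamma)\ge\mathcal P_{t,u}(\lambda,\gamma)-\delta_M-\beta^{-1}\e e^{Z^2/(8u)}\ge P-\delta_M-\sqrt2/\beta.
\end{equation}
Together, \eqref{case1} and \eqref{case2} give $\liminf P_M\ge P$.
\end{proof}

\subsection{Rounding the spins}

Throughout this subsection we work on the event $\Omega_n$ of \eqref{norm}, on which
\begin{equation}\label{quad}
n^{-3/2}\bigl|\la G_nx,x\ra-\la G_ny,y\ra\bigr|\le3\opnorm{x-y}_2\bigl(\opnorm{x}_2+\opnorm{y}_2\bigr).
\end{equation}
Let $x$ be a maximizer in $L_{n,p,u}(t)$. Comparison with the constant vector $(\sqrt u,\dots,\sqrt u)$, followed by Jensen's inequality, gives
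\begin{equation}\label{apriori}
-3u-tu^{p/2}\le L_{n,p,u}(t)\le3u-t\opnorm{x}_p^p\le3u-tu^{p/2}.
\end{equation}
In particular, $\opnorm{x}_p^p\le u^{p/2}+6u/t$. Testing $L_{n,p,u'}(t')$ at $\sqrt{u'/u}\,x$ gives
\[
L_{n,p,u}(t)-L_{n,p,u'}(t')\le3|u-u'|+\bigl|t-t'(u'/u)^{p/2}\bigr|\bigl(u^{p/2}+6u/t\bigr).
\]
Hence $(t,u)\mapsto L_{n,p,u}(t)$ is Lipschitz on compact subsets of $(0,\infty)^2$, uniformly in $n$.

\begin{proposition}\label{prop:spins}
Let $\theta_M=M^{-1}+M^{1-p/2}$. If $M$ is large, then for all large $n$, on $\Omega_n$,
\[
-C\sqrt{\theta_M}\le F_{n,M}-L_{n,p,u}(t)\le\rho_M+C\eps_n.
\]
\end{proposition}

\begin{proof}
The upper bound follows from $F_{n,M}\le\rho_M+\max_{|u'-u|\le\eps_n}L_{n,p,u'}(t)$ and the Lipschitz property.

For the lower bound, round the maximizer $x$ by setting $y_i=\pi(x_i)$. If $|x_i|\le M$, then $|x_i-y_i|\le1/M$. Otherwise $|x_i-y_i|^2\le x_i^2\le M^{2-p}|x_i|^p$. Since $\opnorm{x}_p^p\le C$ and $|y_i|\le|x_i|$, we get
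\[
\opnorm{x-y}_2\le C\theta_M,\qquad0\le nu-\|y\|_2^2\le Cn\theta_M,\qquad\opnorm{y}_p^p\le\opnorm{x}_p^p.
\]

It remains to restore the $\ell_2$-constraint. At least $n/2$ coordinates satisfy $y_i^2\le2u$. Replace such coordinates by $r_0$, one at a time, for as long as the squared $\ell_2$-norm is below $nu-r_0^2$. Each replacement raises the squared norm by an amount in $[1,r_0^2]$, so it never exceeds $nu$. The procedure therefore stops after at most $Cn\theta_M<n/2$ steps. It produces $y'\in S^n$ with
\[
\bigl|\opnorm{y'}_2^2-u\bigr|\le r_0^2/n,\qquad\opnorm{x-y'}_2\le C\sqrt{\theta_M},\qquad\opnorm{y'}_p^p\le\opnorm{x}_p^p+C\theta_M.
\]
For large $n$ we have $y'\in\Sigma_n$, and \eqref{quad} gives $F_{n,M}\ge h_{n,t}(y')\ge h_{n,t}(x)-C\sqrt{\theta_M}$.
\end{proof}

\subsection{Proof of \eqref{parisi1} and \eqref{parisi2}}

Both $F_{n,M}$ and $L_{n,p,u}(t)$ are $(u+\eps_n)n^{-1/2}$-Lipschitz in $G_n$. By \eqref{conc} and the Borel-Cantelli lemma, each differs from its mean by $o(1)$ almost surely. Theorem~\ref{thm:pan} and Proposition~\ref{prop:spins} then show that, almost surely, for all large $M$,
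\[
\limsup_{n\to\infty}|L_{n,p,u}(t)-P_M|\le\rho_M+C\sqrt{\theta_M}.
\]
Let $M\to\infty$. By Proposition~\ref{prop:functional}, $L_{n,p,u}(t)\to P$ almost surely, and hence also $\e L_{n,p,u}(t)\to P$. The limit is finite by \eqref{apriori}. This proves \eqref{parisi1} for each fixed $(t,u)$.

The deterministic limit $L_{p,u}(t)$ inherits the local Lipschitz bound. Almost surely, $\Omega_n$ occurs for all large $n$ and the convergence holds at all rational $(t,u)$. By equicontinuity, it then holds uniformly on compact subsets of $(0,\infty)^2$. Thus \eqref{parisi1} holds for all $t,u$ simultaneously.

Finally, $L_{n,p}(t)=\sup_{u>0}L_{n,p,u}(t)\ge0$. By \eqref{apriori}, $L_{n,p,u}(t)$ and its limit tend to $0$ as $u\downarrow0$, uniformly in large $n$, and they are negative for $u>U:=(3/t)^{2/(p-2)}$. So the suprema may be restricted to $(0,U]$, where the convergence is uniform. This proves \eqref{parisi2}.\qed

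\section{Proof of Theorem \ref{thm:gp}}\label{sec:gp}

We first bound $\gp_{n,p}$ from below by the usual greedy choice of signs. Take $x_1=1$ and $x_i=\sgn(\sum_{j<i}\bar g_{ij}x_j)$ for $i\ge2$. Then
\[
\e\la G_nx,x\ra=\sqrt2\sum_{i=2}^n\e\Bigl|\sum_{j<i}\bar g_{ij}x_j\Bigr|=\frac2{\sqrt\pi}\sum_{i=2}^n\sqrt{i-1},
\]
so $\liminf\e\gp_{n,p}\ge4/(3\sqrt\pi)>1/2$. Since $\opnorm{x}_2\le\opnorm{x}_p$, the variable $\gp_{n,p}$ is $n^{-1/2}$-Lipschitz in $G_n$. By \eqref{conc} and \eqref{norm}, the event $\Omega_n\cap\{\gp_{n,p}\ge1/2\}$ has probability at least $1-Ce^{-n/C}$. We work on this event, which almost surely occurs for all large $n$.

By homogeneity,
\[
L_{n,p}(t)=\max_{r\ge0}\bigl(r^2\gp_{n,p}-tr^p\bigr)=\Bigl(\frac p2-1\Bigr)t\Bigl(\frac{2\gp_{n,p}}{pt}\Bigr)^{p/(p-2)}.
\]
Solving for $\gp_{n,p}$ and applying \eqref{parisi2} proves \eqref{gp}.

For \eqref{deloc} we use the Lagrange condition, as in \cite{CS}. At $x=n^{1/p}x_*$ it reads
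\[
\bigl((G_n+G_n^T)x\bigr)_i=\mu\sgn(x_i)|x_i|^{p-1},\qquad1\le i\le n.
\]
Pairing with $x$ gives $\mu=2\sqrt n\,\gp_{n,p}\ge\sqrt n$. The left-hand side is at most $2\|G_n\|_2\|x\|_2\le6n$ in absolute value. Hence $\|x\|_\infty^{p-1}\le6\sqrt n$, which is \eqref{deloc}.\qed

\section{Open questions}\label{sec:open}

The arguments above leave two questions unanswered.
\begin{enumerate}
\item What is the best exponent of $\dist(x,\mathcal O)$ in \eqref{upper}, and can the error term there be reduced to order $\sqrt{\log n}$, as in \eqref{lower}?
\item At what rate does the convergence in \eqref{parisi1} hold? Our method would require a quantitative form of Theorem~\ref{thm:pan}, with explicit dependence on the grid and on $\beta$.
\end{enumerate}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AC15}
A.~Auffinger and W.-K. Chen.
\newblock The Parisi formula has a unique minimizer.
\newblock {\em Comm. Math. Phys.}, 335(3):1429--1444, 2015.

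\bibitem{AC17}
A.~Auffinger and W.-K. Chen.
\newblock Parisi formula for the ground state energy in the mixed $p$-spin model.
\newblock {\em Ann. Probab.}, 45(6B):4617--4631, 2017.

\bibitem{BCL94}
K.~Ball, E.~Carlen, and E.~Lieb.
\newblock Sharp uniform convexity and smoothness inequalities for trace norms.
\newblock {\em Invent. Math.}, 115:463--482, 1994.

\bibitem{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\newblock {\em Concentration inequalities: A nonasymptotic theory of independence}.
\newblock Oxford University Press, 2013.

\bibitem{CP18}
W.-K. Chen and D.~Panchenko.
\newblock On the TAP free energy in the mixed $p$-spin models.
\newblock {\em Comm. Math. Phys.}, 362(1):219--252, 2018.

\bibitem{CS}
W.-K. Chen and A.~Sen.
\newblock On $\ell_p$-Gaussian-Grothendieck problem.
\newblock {\em Int. Math. Res. Not.}, 2023. arXiv:2012.09343.

\bibitem{CS26}
W.-K. Chen and A.~Sen.
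\newblock Asymptotics of norms of random rectangular matrices.
\newblock arXiv:2612.41302.

\bibitem{DS01}
K.~Davidson and S.~Szarek.
\newblock Local operator theory, random matrices and Banach spaces.
\newblock In {\em Handbook of the geometry of Banach spaces, Vol.~I}, pages 317--366. North-Holland, 2001.

\bibitem{Dom22}
T.~Dominguez.
\newblock The $\ell^p$-Gaussian-Grothendieck problem with vector spins.
\newblock {\em Electron. J. Probab.}, 27, 2022. arXiv:2112.05709.

\bibitem{JS21}
A.~Jagannath and S.~Sen.
\newblock On the unbalanced cut problem and the generalized Sherrington-Kirkpatrick model.
\newblock {\em Ann. Inst. Henri Poincar\'e D}, 8, 2021. arXiv:1707.09042.

\bibitem{KN12}
S.~Khot and A.~Naor.
\newblock Grothendieck-type inequalities in combinatorial optimization.
\newblock {\em Comm. Pure Appl. Math.}, 65(7):992--1035, 2012.

\bibitem{Pan05}
D.~Panchenko.
\newblock Free energy in the generalized Sherrington-Kirkpatrick mean field model.
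\newblock {\em Rev. Math. Phys.}, 17(7):793--857, 2005. arXiv:math/0405362.

\bibitem{SS24}
M.~Sawhney and M.~Sellke.
\newblock Free energy universality of spherical spin glasses.
\newblock Preprint, 2024.

\bibitem{Tal06}
M.~Talagrand.
\newblock The Parisi formula.
\newblock {\em Ann. of Math. (2)}, 163(1):221--263, 2006.

\bibitem{Vit00}
R.~Vitale.
\newblock Some comparisons for Gaussian processes.
\newblock {\em Proc. Amer. Math. Soc.}, 128(10):3043--3046, 2000.

\end{thebibliography}
}

\end{document}
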